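\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Monotonicity of the normalized quantization error]{Monotonicity of the normalized quantization error of a Gaussian variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_n$ be the least mean squared error of an $n$-level quantizer of a Gaussian random variable. We prove that $n^2D_n$ is strictly increasing in $n$. The same holds for every non-uniform even density $e^{-V}$ such that $V$ is convex and continuously differentiable and $V'$ is convex to the right of the origin, whereas symmetry and log-concavity alone do not suffice. We give consequences for fixed-rate source coding and for stratified sampling.
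\end{abstract}

\maketitle

\section{Introduction}

The $n$-th quantization error of a square integrable real random variable $X$ is
\[
 D_n=D_n(X)=\min_{A\subset\R,\ 1\le|A|\le n}\ \mE\min_{a\in A}(X-a)^2 .
\]
It measures how well $X$ can be approximated by a variable with $n$ values, and $D_1$ is the variance. The minimizers were described by Lloyd \cite{Llo82} and Max \cite{Max60}, see \cite{GL00,GN98} for the general theory. For large $n$ the error is governed by the formula of Panter and Dite \cite{PD51}: if $X$ has density $f$ and a finite moment of some order greater than $2$, then
\begin{equation}\label{eq:PD}
 \lim_{n\to\infty}n^2D_n=\frac1{12}\left(\int f^{1/3}\right)^3,
\end{equation}
see \cite[Theorem 6.2]{GL00}. For the standard Gaussian the limit is $\frac{\pi\sqrt3}{2}\approx2.72$, while for $n=1,2,3,4,8,16$ the values of $n^2D_n$ are approximately
\[
 1,\qquad 1.45,\qquad 1.71,\qquad 1.88,\qquad 2.21,\qquad 2.43 .
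\]
This increasing pattern is already visible in Max's tables from 1960. The question whether it persists for all $n$ also bears on the work of Luschgy and Pag\`es \cite{LP02,LP04} on Gaussian processes, whose estimates involve the constant $\sup_n n^2D_n$. To our knowledge the monotonicity has so far been supported only by numerical evidence. In this article we prove it, for the Gaussian law and for the following larger class.

\begin{defn}
A probability density $f$ is \emph{admissible} if for some $0<R\le\infty$ it vanishes outside $(-R,R)$ and equals $e^{-V}$ on $(-R,R)$, where $V$ is even, convex and continuously differentiable, and $V'$ is convex on $[0,R)$.
\end{defn}

\begin{thm}\label{thm:main}
If $X$ has an admissible density, in particular if $X$ is a standard Gaussian, then
\[
 n^2D_n(X)\le(n+1)^2D_{n+1}(X),\qquad n\ge1 .
\]
All these inequalities are strict unless $X$ is uniform, in which case all are equalities.
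\end{thm}

\noindent Further admissible densities are those proportional to $e^{-|x|^p}$ with $p\ge2$, symmetrically truncated Gaussians, and those proportional to $(1-x^2)_+^\beta$ with $\beta>0$, which include the marginals of Euclidean balls. Convexity of $V'$ on the half-line is the condition that appears in the work of Ellis, Monroe and Newman \cite{EMN76} on the GHS inequality. Log-concavity by itself is enough to compare $n$ with its multiples, but not with its successor.

\begin{prop}\label{prop:lc}
If $X$ has a log-concave density, then $n^2D_n\le(kn)^2D_{kn}$ for all integers $k,n\ge1$. However, there is an even log-concave density for which $9D_3<4D_2$.
\end{prop}

\noindent Two known facts are close to our argument. The cost of a quantization cell has the Monge property, which makes $D_n$ a convex function of $n$, see \cite{AST94}. We shall use that under log-concavity the cube root of the cost satisfies the opposite inequality. Also, the cells of an optimal quantizer contribute asymptotically equal amounts to the error, see \cite{PD51,Ger79,DFP04}. The main step of our proof is a counterpart for finite $n$: for an admissible density these contributions are ordered by the distance of the cell from the origin.

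\section{Applications}

\subsection{Fixed-rate coding}
Consider a memoryless standard Gaussian source encoded at the rate of $\log_2n$ bits per sample. Shannon's distortion-rate function at this rate equals $n^{-2}$, see \cite{GN98}. Hence $n^2D_n$ is the factor lost by encoding each sample separately with a fixed-length code. Theorem \ref{thm:main} says that this loss grows with every added level. Together with \eqref{eq:PD} it gives the following bounds.

\begin{cor}
For a standard Gaussian variable and $1\le k<n$ one has
\[
 \frac{k^2D_k}{n^2}<D_n<\frac{\pi\sqrt3}{2n^2}.
\]
\end{cor}

\noindent Thus one computed value $D_k$ confines all later ones to a range whose relative width tends to zero as $k\to\infty$. The constant $\sup_n n^2D_n$ mentioned above equals $\frac{\pi\sqrt3}2$ and is not attained.

\subsection{Stratified sampling}
Suppose that $\mE X$ is estimated from $N$ observations, allocated proportionally to $n$ strata. With the best choice of strata the variance of the estimator is $v_n=D_n/N$. Dalenius \cite{Dal57} proposed the approximation $v_{n+1}/v_n\approx n^2/(n+1)^2$ for the gain from one more stratum, and Cochran \cite{Coc61} examined it empirically. For admissible populations and proportional allocation the approximation can err in one direction only.

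\begin{cor}
If $X$ has an admissible density, then $v_{n+1}/v_n\ge n^2/(n+1)^2$ for every $n\ge1$, with equality only for a uniform population.
\end{cor}

\section{Reductions}

Our plan is to turn an optimal partition with $n+1$ cells into a partition with $n$ cells by sliding its outer cells towards the origin. Here we construct this deformation and prove the estimates that need only log-concavity.

\subsection{Cells}
Let $f$ be a log-concave density. It is positive and continuous on the interior $J$ of its support. For a nonempty interval $(a,b)\subseteq J$, possibly unbounded, we define its mass, centroid and cost by
\[
 M(a,b)=\int_a^bf,\qquad m(a,b)=\frac1{M(a,b)}\int_a^bxf(x)\,\dd x,\qquad c(a,b)=\int_a^b(x-m(a,b))^2f(x)\,\dd x,
\]
and we put $\rho=c^{1/3}$. These functions are continuous up to the endpoints of $J$. At an endpoint $a$ or $b$ lying in $J$, differentiation gives
\begin{equation}\label{eq:der}
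\begin{aligned}
 \partial_1m&=\frac{(m-a)f(a)}M, &\qquad \partial_2m&=\frac{(b-m)f(b)}M,\\
 \partial_1c&=-(m-a)^2f(a), &\qquad \partial_2c&=(b-m)^2f(b).
\end{aligned}
\end{equation}
In particular $m$ is strictly increasing in each variable. The total cost of any partition of $J$ into $n$ intervals is an upper bound for $D_n$. We use the classical description of the optimum.

\begin{thm}[\cite{Tru82,Kie83}, see also {\cite[Sections 4 and 5]{GL00}}]\label{thm:opt}
For a log-concave density and $n\ge1$ there is a unique partition of $J$ into $n$ nonempty intervals whose costs add up to $D_n$. Each of its $n-1$ thresholds is the midpoint of the centroids of the two adjacent cells.
\end{thm}

\noindent By uniqueness, the optimal partition for an even density is symmetric.

\subsection{Log-affine comparison}
We begin with a variance bound. It is proved by reducing to log-affine densities through a count of sign changes and then inspecting Taylor coefficients. This technique is standard, and it is used for variance--entropy comparisons in \cite{MNT21,MNR23}.

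\begin{lem}\label{lem:var}
For every bounded interval $(a,b)\subseteq J$,
\[
 \frac cM\le\frac{(m-a)(b-m)}3,
\]
with equality only if $f$ is constant on $(a,b)$.
\end{lem}

\begin{proof}
We may assume that $(a,b)=(-1,1)$ and $M=1$. Choose $\lambda\in\R$ so that the probability density $g$ proportional to $e^{\lambda x}$ on $(-1,1)$ has mean $m$. Since $\log(f/g)$ is concave, the nonempty set $\{f\ge g\}$ is an interval. If $p\le q$ are its endpoints, then
\[
 \int_{-1}^1x^2(f-g)\,\dd x=\int_{-1}^1(x-p)(x-q)(f-g)\,\dd x\le0,
\]
with equality only if $f=g$. It remains to treat $g$. For $\lambda=0$ both sides of the claimed inequality equal $\frac13$. For $\lambda\ne0$ the mean is $m=\coth\lambda-\lambda^{-1}$, the variance is $v=\lambda^{-2}-\sinh^{-2}\lambda$, and
\[
 \frac{\lambda^2\sinh^2\lambda}{2}\,(1-m^2-3v)=\lambda^2+\frac\lambda2\sinh2\lambda-\cosh2\lambda+1=\sum_{j\ge3}\frac{j-2}2\cdot\frac{(2\lambda)^{2j}}{(2j)!}>0. \qedhere
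\]
\end{proof}

\begin{lem}\label{lem:rho}
For fixed $b\in J$ the function
\begin{equation}\label{eq:rho}
 \partial_2\rho(a,b)=\frac{(b-m(a,b))^2f(b)}{3\,c(a,b)^{2/3}}
\end{equation}
is nondecreasing in $a<b$. Moreover, if $x\in(a,b)\subseteq J$, then
\begin{equation}\label{eq:sub}
 \rho(a,b)\le\rho(a,x)+\rho(x,b),
\end{equation}
and the inequality is strict unless $f$ is constant on $(a,b)$.
\end{lem}

\begin{proof}
For $a\in J$, formulas \eqref{eq:der} and Lemma \ref{lem:var} give
\[
 \partial_1\log\partial_2\rho=-\frac{2(m-a)f(a)}{(b-m)M}+\frac{2(m-a)^2f(a)}{3c}
 =\frac{2(m-a)f(a)}{(b-m)c}\left(\frac{(m-a)(b-m)}3-\frac cM\right)\ge0 .
\]
The monotonicity extends to the left endpoint of $J$ by continuity. Hence
\[
 \rho(a,b)-\rho(a,x)=\int_x^b\partial_2\rho(a,y)\,\dd y\le\int_x^b\partial_2\rho(x,y)\,\dd y=\rho(x,b).
\]
If $f$ is not constant on $(a,b)$, then it is not constant on $(a',y)$ for $a'$ near $a$ and $y$ near $b$. The above logarithmic derivative is positive at such points $(a',y)$, so the inequality between the integrals is strict.
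\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lc}]
Group the cells of the optimal partition with $kn$ cells into $n$ blocks of $k$ consecutive cells. If the cells of a block have costs $c_1,\dots,c_k$, then by \eqref{eq:sub} and H\"older's inequality their union has cost at most $(\sum c_i^{1/3})^3\le k^2\sum c_i$. Summing over the blocks gives $D_n\le k^2D_{kn}$.

For the second claim let $f(x)=Z^{-1}e^{-\e|x|}$ on $(-1,1)$, where $Z$ is the normalizing constant. The optimal partition into two cells has its threshold at $0$, and $m(0,1)=\frac12+O(\e)$. Therefore
\[
 4ZD_2=8\int_0^1\left(x-\tfrac12\right)^2(1-\e x)\,\dd x+O(\e^2)=\frac23-\frac{\e}3+O(\e^2).
\]
The set $A=\{-\frac23,0,\frac23\}$ gives
\begin{align*}
 9ZD_3&\le18\int_0^{1/3}x^2(1-\e x)\,\dd x+18\int_{1/3}^1\left(x-\tfrac23\right)^2(1-\e x)\,\dd x+O(\e^2)\\
 &=\frac23-\frac{19\e}{54}+O(\e^2).
\end{align*}
Thus $9D_3<4D_2$ for small $\e>0$.
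\end{proof}

\subsection{Sliding the thresholds}
From now on $f=e^{-V}$ is admissible, so $J=(-R,R)$. If $[a,b]\subset J$ and $u$ is small, then $m(a+u,b+u)-u$ is the mean of a random variable $Y$ with density proportional to $e^{-V(y+u)}$ on $(a,b)$. The derivative of this mean in $u$ is $-\cov(Y,V'(Y+u))$, which is nonpositive since $V'$ is nondecreasing. Thus
\begin{equation}\label{eq:contr}
 \partial_1m+\partial_2m\le1 .
\end{equation}
Letting $b\to R$ in \eqref{eq:der} we also get $\partial_1m(a,R)\le1$.

\begin{defn}
A \emph{chain} with $k\ge1$ cells is a sequence $R=x_0>x_1>\dots>x_k\ge0$ whose centroids $m_j=m(x_j,x_{j-1})$ satisfy
\begin{equation}\label{eq:chain}
 m_j+m_{j+1}=2x_j,\qquad1\le j<k .
\end{equation}
We call $x_k$ its endpoint, $h=m_k-x_k$ its offset and $E=\sum_{j=1}^kc(x_j,x_{j-1})$ its cost.
\end{defn}

\begin{lem}\label{lem:slide}
Every chain with $k$ cells and endpoint $t>0$ belongs to a continuous family of chains with $k$ cells, indexed by their endpoints $\sigma\in[0,t]$, whose offsets and costs satisfy
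\[
 h(\sigma)\ge h(t),\qquad E'(\sigma)=-h(\sigma)^2f(\sigma),\qquad 0<\sigma<t .
\]
\end{lem}

\begin{proof}
We use the shooting method of Lloyd and Max, with $y=x_1$ as the parameter. As $\partial_1m>0$, the implicit function theorem lets us solve \eqref{eq:chain} successively for $x_2,\dots,x_k$ as $C^1$ functions of $y$, near any chain with a positive endpoint. Denoting derivatives in $y$ by dots and putting $\dot x_0=0$, we claim that
\begin{equation}\label{eq:speeds}
 1=\dot x_1\le\dot x_2\le\dots\le\dot x_k,\qquad \dot m_j\le\dot x_j\quad(1\le j\le k).
\end{equation}
Suppose that $0\le\dot x_{j-1}\le\dot x_j$, which is true for $j=1$. Then $\dot m_j\le\dot x_j$ by \eqref{eq:contr} and the remark following it. If $j<k$, let $p,q>0$ be the two partial derivatives of $m$ at $(x_{j+1},x_j)$. By \eqref{eq:chain} and \eqref{eq:contr},
\[
 p\dot x_{j+1}+q\dot x_j=\dot m_{j+1}=2\dot x_j-\dot m_j\ge\dot x_j\ge(p+q)\dot x_j .
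\]
So $\dot x_{j+1}\ge\dot x_j$, and \eqref{eq:speeds} follows by induction.

Starting from the given chain, decrease $y$ as long as the solution continues with $x_k>0$. By \eqref{eq:speeds} the points $x_1,\dots,x_k$ decrease and no cell becomes shorter. They therefore converge to a chain. Its endpoint is $0$, since otherwise the solution could be continued. As $\dot x_k\ge1$, we may take $\sigma=x_k$ as the parameter. The inequality $\dot m_k\le\dot x_k$ says that $h$ is nonincreasing in $\sigma$. Finally, by \eqref{eq:der} and \eqref{eq:chain} the partial derivative of the cost in $x_j$ vanishes for $1\le j<k$ and equals $-h^2f(x_k)$ for $j=k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For the uniform density on $(-R,R)$ one has $n^2D_n=R^2/3$ for all $n$, so we assume that $V$ is not constant. We first show that two shape parameters of an interval grow as the interval moves outwards. From this we deduce that the outer of two adjacent optimal cells is the more expensive one. In the last step we use this ordering to remove a cell.

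\subsection{Two shape parameters}
For $[a,b]\subset(-R,R)$ with $a<b$ put
\[
 P(a,b)=\frac{M(a,b)}{(b-a)\sqrt{f(a)f(b)}},\qquad S(a,b)=\frac{|a+b-2m(a,b)|}{b-a}\in[0,1).
\]

\begin{lem}\label{lem:shape}
If $x\ge0$ and $0<L_-\le L_+<R-x$, then
\[
 P(x-L_-,x)\le P(x,x+L_+),\qquad S(x-L_-,x)\le S(x,x+L_+).
\]
The first inequality is strict if $L_-<L_+$ and $V'(x+L_+)>0$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\ell=L_-/2$. The functions $P(u-\ell,u+\ell)$ and $S(u-\ell,u+\ell)$ are even in $u$, and we claim that they are nondecreasing for $0\le u<R-\ell$. For $S$ this holds because $u-m(u-\ell,u+\ell)$ vanishes at $u=0$ and is nondecreasing by \eqref{eq:contr}. For $P$ we write
\[
 P(u-\ell,u+\ell)=\frac1\ell\int_0^\ell e^{G(u,z)}\cosh K(u,z)\,\dd z,
\]
where
\begin{align*}
 2G(u,z)&=V(u+\ell)+V(u-\ell)-V(u+z)-V(u-z),\\
 2K(u,z)&=V(u+z)-V(u-z).
\end{align*}
Since $V$ is even and convex, $K$ is nonnegative and nondecreasing in $u\ge0$. By admissibility $V'$ is locally Lipschitz, and its derivative agrees almost everywhere with a nondecreasing function of the distance from the origin. As $|u-z|\le u+z$, the function $z\mapsto V'(u+z)+V'(u-z)$ is nondecreasing on $[0,\ell]$. This gives $\partial_uG\ge0$ and proves the claim.

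The intervals $(x-L_-,x)$ and $(x,x+L_-)$ have centers $x-\ell$ and $x+\ell$, and $|x-\ell|\le x+\ell$. So both inequalities of the lemma hold when $L_+=L_-$.

\emph{Step 2.} We now show that $P(x,x+L)$ and $S(x,x+L)$ are nondecreasing in $L$. Let $T$ have density proportional to $e^{-V(x+L\tau)}$ for $\tau\in(0,1)$. This density is nonincreasing, so $S(x,x+L)=1-2\mE T$. Since $\tau\mapsto\tau V'(x+L\tau)$ is nondecreasing,
\[
 \frac{\dd}{\dd L}S(x,x+L)=2\cov\big(T,\,TV'(x+LT)\big)\ge0 .
\]
Next let $b=x+L$ and $\lambda=V'(b)\ge0$. Then
\[
 \frac{\dd}{\dd L}\log P(x,x+L)=\frac{f(b)}{M(x,b)}-\frac1L+\frac\lambda2 .
\]
If $\lambda=0$, then $f$ is constant on $(x,b)$ and this expression vanishes. If $\lambda>0$, convexity gives $f(b-z)\le f(b)e^{\lambda z}$, whence $M(x,b)\le f(b)(e^{\lambda L}-1)/\lambda$. The expression is then at least
\[
 \frac{\lambda}{e^{\lambda L}-1}-\frac1L+\frac\lambda2=\frac\lambda2\coth\frac{\lambda L}2-\frac1L>0 .
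\]
This also proves the assertion about strictness.
\end{proof}

\subsection{Two-cell inequality}

\begin{prop}\label{prop:two}
Let $0<x<b\le R$. There is a unique $a\in[-R,x)$ with $m(a,x)+m(x,b)=2x$, and it satisfies
\[
 c(a,x)\le c(x,b).
\]
The inequality is strict if $b=R$.
\end{prop}

\begin{proof}
Put $h=m(x,b)-x$ and $w_\pm(z)=f(x\pm z)$ for $0\le z<b-x$. Since $V'$ is odd and nondecreasing,
\begin{equation}\label{eq:ratio}
 \frac{\dd}{\dd z}\log\frac{w_+(z)}{w_-(z)}=V'(z-x)-V'(z+x)\le0 .
\end{equation}
For $0<L\le b-x$ let $\mu_\pm(L)$ be the centroid of $w_\pm$ on $(0,L)$. Both functions are continuous and strictly increasing, and they tend to $0$ as $L\to0$. By \eqref{eq:ratio} we have $\mu_+\le\mu_-$, and $\mu_+(b-x)=h$. Hence for $0<\eta\le h$ the equations $\mu_\pm(L)=\eta$ have unique solutions $L_\pm(\eta)$, and
\[
 L_-(\eta)\le L_+(\eta)\le b-x .
\]
The required point is $a=x-L_-(h)$. It is unique because $m$ is strictly increasing in its first variable.

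We compare the two costs as functions of $\eta$, that is, we consider
\[
 C_-(\eta)=c(x-L_-(\eta),x),\qquad C_+(\eta)=c(x,x+L_+(\eta)).
\]
Fix a sign and drop it from the notation. Write $M=\int_0^Lw$. For $0<\eta<h$, formulas \eqref{eq:der} give
\[
 L'=\frac{M}{(L-\eta)w(L)},\qquad M'=w(L)L'=\frac M{L-\eta},\qquad C'=(L-\eta)^2w(L)L'=(L-\eta)M .
\]
In particular $C$ and $C'$ tend to $0$ as $\eta\to0$. Differentiating once more,
\[
 C''=(L'-1)M+(L-\eta)M'=\frac{M^2}{(L-\eta)w(L)} .
\]
The shape parameters of the interval in question satisfy
\[
 P^2=\frac{M^2}{L^2f(x)w(L)},\qquad 1-S^2=\frac{4\eta(L-\eta)}{L^2}.
\]
Therefore
\[
 C_\pm''(\eta)=4\eta f(x)\,\frac{P_\pm^2}{1-S_\pm^2},
\]
where $P_-,S_-$ refer to $(x-L_-,x)$ and $P_+,S_+$ refer to $(x,x+L_+)$. By Lemma \ref{lem:shape} we have $C_-''\le C_+''$ on $(0,h)$. Integrating twice and letting $\eta\to h$ gives $c(a,x)\le c(x,b)$.

Suppose now that $b=R$. As $V$ is not constant, $V'$ is positive near $R$, so $V'(x+L_+(\eta))>0$ for $\eta$ close to $h$. Convexity of $V'$ on $[0,R)$ and $V'(0)=0$ give
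\[
 V'(z-x)\le V'(|z-x|)\le\frac{|z-x|}{z+x}\,V'(z+x),
\]
so \eqref{eq:ratio} is strict for $z$ near $L_+(\eta)$. Hence $\mu_-(L_+(\eta))>\eta$, which means that $L_-(\eta)<L_+(\eta)$. Lemma \ref{lem:shape} now gives $C_-''(\eta)<C_+''(\eta)$ for $\eta$ close to $h$, and so $c(a,x)<c(x,R)$.
\end{proof}

\noindent In particular, the costs $c(x_j,x_{j-1})$ of the cells of a chain are nonincreasing in $j$.

\subsection{Removing a cell}
For $n=1$ the strict form of \eqref{eq:sub} gives
\[
 D_1=\rho(-R,R)^3<8\rho(0,R)^3=4D_2 .
\]
Let $n\ge2$ and take the optimal partition with $n+1$ cells. It is symmetric. Let $t$ be its smallest positive threshold. The cells to the right of $t$ form a chain with $k\ge1$ cells. The cell immediately to the left of $t$ is $(\alpha,t)$, where
\[
 \alpha=-t\quad\text{if }n=2k,\qquad\qquad\alpha=0\quad\text{if }n=2k+1 .
\]
Let $h(\sigma)$ and $E(\sigma)$ be given by Lemma \ref{lem:slide} for this chain, and define
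\[
 \Phi(\sigma)=k\left(\frac{E(\sigma)}k\right)^{1/3},\qquad0\le\sigma\le t .
\]
The optimal partition has $2k$ outer cells of average cost $E(t)/k$, and $n+1-2k$ central cells of cost $c(\alpha,t)$. Proposition \ref{prop:two}, applied at each positive threshold, shows that $c(\alpha,t)<E(t)/k$. Since the cube root is strictly concave,
\begin{equation}\label{eq:lower}
 \big((n+1)^2D_{n+1}\big)^{1/3}=(n+1)\left(\frac{D_{n+1}}{n+1}\right)^{1/3}>2\Phi(t)+(n+1-2k)\rho(\alpha,t).
\end{equation}

\begin{lem}\label{lem:key}
The function $\sigma\mapsto\Phi(\sigma)+\rho(\alpha,\sigma)$ is nondecreasing on $(0,t]$.
\end{lem}

\begin{proof}
Fix $0<\sigma<t$. Apply Proposition \ref{prop:two} to the innermost cell of the chain with endpoint $\sigma$. This is a cheapest cell of that chain, so we obtain $a<\sigma$ with
\[
 \sigma-m(a,\sigma)=h(\sigma),\qquad c(a,\sigma)\le\frac{E(\sigma)}k .
\]
Using in turn \eqref{eq:contr}, the midpoint condition at $t$ and Lemma \ref{lem:slide}, we get
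\[
 \sigma-m(\alpha,\sigma)\le t-m(\alpha,t)=h(t)\le h(\sigma)=\sigma-m(a,\sigma).
\]
Thus $a\le\alpha$. Lemma \ref{lem:slide}, formula \eqref{eq:rho} and Lemma \ref{lem:rho} now give
\[
 -\Phi'(\sigma)=\frac{h(\sigma)^2f(\sigma)}{3\,(E(\sigma)/k)^{2/3}}\le\frac{h(\sigma)^2f(\sigma)}{3\,c(a,\sigma)^{2/3}}=\partial_2\rho(a,\sigma)\le\partial_2\rho(\alpha,\sigma). \qedhere
\]
\end{proof}

\subsubsection{The case $n=2k$}
The chain with endpoint $0$ and its reflection form a partition into $n$ cells. Hence $n^2D_n\le8k^2E(0)=8\Phi(0)^3$. By \eqref{eq:sub} and symmetry, $\rho(-t,t)\le2\rho(-t,0)$. Letting $\sigma\to0$ in Lemma \ref{lem:key} we find
\[
 (n^2D_n)^{1/3}\le2\Phi(0)\le2\Phi(t)+2\rho(-t,t)-2\rho(-t,0)\le2\Phi(t)+\rho(-t,t).
\]
In view of \eqref{eq:lower}, this gives $n^2D_n<(n+1)^2D_{n+1}$.

\subsubsection{The case $n=2k+1$}
For $0<\sigma\le t$, the chain with endpoint $\sigma$, its reflection and the interval $(-\sigma,\sigma)$ form a partition into $n$ cells. Hence
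\begin{equation}\label{eq:upper}
 D_n\le2E(\sigma)+c(-\sigma,\sigma).
\end{equation}
Suppose first that $c(-t,t)\le E(t)/k$. We take $\sigma=t$ in \eqref{eq:upper}. Since $(2k+1)^3<8k(k+1)^2$ for $k\ge1$, and $2E(t)\le D_{n+1}$, we get
\[
 n^2D_n\le\frac{(2k+1)^3}kE(t)<8(k+1)^2E(t)\le(n+1)^2D_{n+1}.
\]
Suppose now that $c(-t,t)>E(t)/k$. As $c(-\sigma,\sigma)\to0$ for $\sigma\to0$ and $E(0)>0$, there is $\sigma\in(0,t)$ with $c(-\sigma,\sigma)=E(\sigma)/k$. For this $\sigma$, inequalities \eqref{eq:upper} and \eqref{eq:sub} and Lemma \ref{lem:key} yield
\begin{align*}
 (n^2D_n)^{1/3}\le(2k+1)\left(\frac{E(\sigma)}k\right)^{1/3}&=2\Phi(\sigma)+\rho(-\sigma,\sigma)\\
 &\le2\Phi(\sigma)+2\rho(0,\sigma)\le2\Phi(t)+2\rho(0,t).
\end{align*}
By \eqref{eq:lower} we again have $n^2D_n<(n+1)^2D_{n+1}$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
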